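\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Var}{\mathbf{Var}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mI}{\mathsf{I}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\maj}{\operatorname{maj}}

\begin{document}

\title[Descents and major indices in conjugacy classes]{An elementary proof of the central limit theorem for descents and major indices in conjugacy classes of $S_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


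\begin{abstract}
Kim and Lee proved that the descent number and the major index are jointly asymptotically normal on every sequence of conjugacy classes of $S_n$ whose density of fixed points converges. We give a short proof that uses no generating functions. Conjugating by a random permutation of short blocks of positions reduces the problem to a random word with one repeated letter. Building that word one letter at a time then reduces it to a sum of independent random vectors.
\end{abstract}

\maketitle

\section{Introduction}

The interplay between descents and cycle structure has a rich exact theory. Gessel and Reutenauer \cite{GR} counted permutations by descent set and cycle type, and Diaconis, McGrath, and Pitman \cite{DMP} related the two through riffle shuffles. Fulman \cite{Fulman} obtained generating functions for descents and major indices on a conjugacy class. In this paper we also need these statistics for words.

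\begin{definition}
Let $u=u_1\cdots u_n$ be a word with real letters, possibly repeated. A position $k\in\{1,\dots,n-1\}$ is a \emph{descent} of $u$ if $u_k>u_{k+1}$. We write $d(u)$ for one plus the number of descents, and $\maj(u)$ for their sum. A permutation $\pi\in S_n$ is read as the word $\pi(1)\cdots\pi(n)$.
\end{definition}

Asymptotic normality of $d(\pi)$ was proved by Fulman \cite{Fulman} for classes with long cycles, by Kim \cite{Kim} for matchings, and by Kim and Lee \cite{KL1} for arbitrary classes. In \cite{KL2}, Kim and Lee treated the pair $(d(\pi),\maj(\pi))$. Their proof expands Fulman's generating function, estimates the resulting series by Poisson random variables and Laplace's method, and concludes with a variant of Curtiss' theorem.

There are also probabilistic approaches to statistics on conjugacy classes. Kammoun \cite{Kammoun} compares with uniform permutations under a restriction on the number of cycles, and Dubach \cite{Dubach} treats classical patterns through a planar point process. F\'eray and Kammoun \cite{FK} prove asymptotic normality of all vincular pattern counts, and note that their proof adapts to joint convergence. Since $\maj$ is a sum of such counts \cite{BS}, this gives another route to joint normality. It requires bounds on cumulants of all orders, by weighted dependency graphs, and leaves the covariance to be computed.

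We give an elementary proof of the two main theorems of \cite{KL2}. For $\alpha\in[0,1]$, put
\[
\Sigma_\alpha=\begin{pmatrix}
\frac1{12}(1-4\alpha^3+3\alpha^4)&\frac1{24}(1-4\alpha^3+3\alpha^4)\\[2pt]
\frac1{24}(1-4\alpha^3+3\alpha^4)&\frac1{36}(1-\alpha^3)
\end{pmatrix}.
\]
Given integers $0\le m\le n$, set $\alpha_1=m/n$ and, for a word $u$ of length $n$,
\[
W(u)=\left(\frac{d(u)-\frac{1-\alpha_1^2}{2}n}{n^{1/2}},\ \frac{\maj(u)-\frac{1-\alpha_1^2}{4}n^2}{n^{3/2}}\right).
\]

\begin{theorem}[Kim and Lee]\label{thm:main1}
Let $\pi$ be uniform on a conjugacy class $\cC_\lambda$ of $S_n$ whose elements have $m$ fixed points. If the class varies so that $n\to\infty$ and $m/n\to\alpha\in[0,1]$, then $W(\pi)$ converges in distribution to the centered bivariate normal law with covariance matrix $\Sigma_\alpha$.
\end{theorem}

\begin{theorem}[Kim and Lee]\label{thm:main2}
The same conclusion holds if $\pi$ is uniform on a nonempty conjugation-invariant set $A_n\subseteq S_n$ whose elements all have $m=m(n)$ fixed points, where $m/n\to\alpha$.
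\end{theorem}

The idea is to compare $\pi$ with a uniformly random arrangement $w$ of $m$ zeros and the letters $1,\dots,n-m$. Cut the positions into blocks of length about $n^{1/3}$, and conjugate $\pi$ by a random permutation that preserves every block. This shuffles the entries within each block and hardly changes their values. The fixed points in a block never form a descent with one another, so they act like copies of a single letter. Hence $\pi$ looks like $w$ inside the blocks, whatever its other cycles are. Apart from this comparison, we use only second moments and L\'evy's continuity theorem.

Several ingredients are known. Lemma \ref{lem:insert} is the insertion lemma of Gupta \cite{Gupta} and of Haglund, Loehr, and Remmel \cite{HLR}. It is the one-letter case of Stanley's shuffle theorem \cite{Stanley}; see \cite[Section 2]{JZ}. For $m=0$, the martingale in Section \ref{sec:word} is that of \"Ozdemir \cite{Ozdemir}. Normality of the number of descents of a multiset permutation is due to Conger and Viswanath \cite{CV}. Discarding the terms between blocks goes back to Bernstein \cite{Bernstein}, and conjugation by a transposition is used in \cite{CL} to compute means on conjugacy classes. We prove what we need from these sources. The comparison of $\pi$ with $w$ by block conjugation appears to be new.

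Section \ref{sec:insert} contains the insertion lemma, and Section \ref{sec:word} finds the limit law of $W(w)$. Section \ref{sec:main} compares $\pi$ with $w$ and proves both theorems. Section \ref{sec:discussion} collects some complements, including the moment generating function estimate of \cite{KL2}.

\section{Inserting a letter into a word}\label{sec:insert}

The point of the following lemma is that the size of the new letter does not matter.

\begin{lemma}\label{lem:insert}
Let $u$ be a word of length $k\ge0$, and let $z$ be a letter not occurring in $u$. The $k+1$ ways of inserting $z$ into $u$ can be numbered $J=0,1,\dots,k$ so that the $J$th one increases $\maj$ by $J$ and increases $d$ by $\one[J\ge d(u)]$.
\end{lemma}

\begin{proof}
Put $u_0=-\infty$, $u_{k+1}=+\infty$, $a_i=\one[z>u_i]$, and $e_i=\one[u_i>u_{i+1}]$. Inserting $z$ between $u_i$ and $u_{i+1}$, where $0\le i\le k$, increases $d$ by
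\[
\delta_i=(1-a_i)+a_{i+1}-e_i\in\{0,1\}.
\]
Call the slot $i$ \emph{neutral} if $\delta_i=0$. We have $1-\delta_j=e_j+a_j-a_{j+1}$, with $a_0=1$ and $a_{k+1}=0$. By telescoping, there are $d(u)$ neutral slots in all, and $a_{i+1}+\sum_{j>i}e_j$ of them lie to the right of $i$. The increase of $\maj$ is therefore
\[
i(1-a_i)+(i+1)a_{i+1}-ie_i+\sum_{j>i}e_j
=i\delta_i+\#\{j>i: j\text{ is neutral}\}.
\]
On the neutral slots, read from right to left, this takes the values $0,\dots,d(u)-1$. On any other slot it equals $d(u)+\#\{j<i:j\text{ is not neutral}\}$, which takes the values $d(u),\dots,k$.
\end{proof}

Say that a multiset has \emph{type} $(n,m)$ if it consists of $m$ copies of one letter and $n-m$ other letters, each occurring once. Let $U_1,U_2,\dots$ be independent and uniform on $[0,1)$, and define
\begin{equation}\label{eq:chain}
D_m=1,\qquad D_k=D_{k-1}+\one[U_k\ge D_{k-1}/k]\quad(m<k\le n).
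\end{equation}

\begin{corollary}\label{cor:chain}
If $u$ is a uniformly random arrangement of a multiset of type $(n,m)$, then $(d(u),\maj(u))$ has the same law as $\big(D_n,\sum_{k=m+1}^n\lfloor kU_k\rfloor\big)$. In particular, this law depends only on $n$ and $m$.
\end{corollary}

\begin{proof}
Start from the constant word of length $m$, for which $(d,\maj)=(1,0)$. Insert the other letters one at a time, using slot number $J=\lfloor kU_k\rfloor$ of Lemma \ref{lem:insert} to reach length $k$. Each slot is chosen uniformly given the past, so the final arrangement is uniform.
\end{proof}

\section{Limit law of $(d(w),\maj(w))$}\label{sec:word}

From now on, $w$ is a uniformly random arrangement of $m$ zeros and the letters $1,\dots,n-m$. For $\theta\in\bR^2$ we write $\Sigma_\alpha(\theta)=\theta^{\mathsf T}\Sigma_\alpha\theta$. Constants in $\cO(\cdot)$ are absolute, those in $\cO_\theta(\cdot)$ depend only on $\theta$, and $\|X\|_2=(\E|X|^2)^{1/2}$.

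\begin{proposition}\label{prop:word}
For each $\theta\in\bR^2$, we have $\E\, e^{\ii\langle\theta,W(w)\rangle}=e^{-\frac12\Sigma_{\alpha_1}(\theta)}+\cO_\theta(n^{-1/4})$.
\end{proposition}

\begin{proof}
We realize $(d(w),\maj(w))$ as in Corollary \ref{cor:chain}. For $p\in[0,1]$, let $g_k(p)=p-\one[U_k<p]$. This variable has mean zero and variance $p(1-p)$, and $g_k(p)-g_k(p')$ has variance at most $|p-p'|$. Put $P_k=D_{k-1}/k\in[0,1]$. Then \eqref{eq:chain} reads $kD_k-(k-1)D_{k-1}=k+k\,g_k(P_k)$, and summing gives
\begin{equation}\label{eq:mart}
kD_k=\frac{k^2-m^2}{2}+\frac{k+m}{2}+\sum_{j=m+1}^k j\,g_j(P_j).
\end{equation}
Since $P_j$ depends only on $U_1,\dots,U_{j-1}$, the terms of the last sum are martingale differences. Hence that sum has $L^2$ norm at most $k^{3/2}$. Dividing by $k^2$ and using $|P_k-D_k/k|\le1/k$, we get
\[
\|P_k-p_k\|_2\le3k^{-1/2},\qquad\text{where }\ p_k=\frac12\Big(1-\frac{m^2}{k^2}\Big).
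\]
By orthogonality again,
\[
\Big\|\sum_{j=m+1}^n j\big(g_j(P_j)-g_j(p_j)\big)\Big\|_2^2\le\sum_{j=m+1}^nj^2\,\E|P_j-p_j|\le3n^{5/2}.
\]
Moreover, $\maj(w)=\frac{n^2-m^2}{4}+\sum_{k=m+1}^nk(U_k-\frac12)+\cO(n)$. Together with \eqref{eq:mart} at $k=n$, these estimates show that
\begin{equation}\label{eq:indep}
\|W(w)-Z\|_2=\cO(n^{-1/4}),
\end{equation}
where
\[
Z=\sum_{k=m+1}^n\zeta_k,\qquad \zeta_k=\frac{k}{n^{3/2}}\Big(g_k(p_k),\,U_k-\frac12\Big).
\]

The vectors $\zeta_k$ are independent, centered, and of size $\cO(n^{-1/2})$. The covariance of $g_k(p)$ and $U_k$ is $p(1-p)/2$. So, with $x=k/n$, the covariance matrix of $\zeta_k$ is
\[
\frac1n\begin{pmatrix}v(x)&v(x)/2\\ v(x)/2&x^2/12\end{pmatrix},
\qquad v(x)=\frac14\Big(x^2-\frac{\alpha_1^4}{x^2}\Big).
\]
The functions $v(x)$ and $x^2/12$ are increasing on $(\alpha_1,1]$ with values in $[0,1]$, and
\[
\int_{\alpha_1}^1v(x)\,\mathrm dx=\frac{1-4\alpha_1^3+3\alpha_1^4}{12},\qquad
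\int_{\alpha_1}^1\frac{x^2}{12}\,\mathrm dx=\frac{1-\alpha_1^3}{36}.
\]
Hence the covariance matrices of the $\zeta_k$ add up to $\Sigma_{\alpha_1}+\cO(1/n)$. By Taylor's formula,
\[
\E\, e^{\ii\langle\theta,\zeta_k\rangle}=e^{-\frac12\E\langle\theta,\zeta_k\rangle^2}+\cO_\theta(n^{-3/2}).
\]
Multiplying over $k$ gives $\E\, e^{\ii\langle\theta,Z\rangle}=e^{-\frac12\Sigma_{\alpha_1}(\theta)}+\cO_\theta(n^{-1/2})$. The claim now follows from \eqref{eq:indep} and $|e^{\ii a}-e^{\ii b}|\le|a-b|$.
\end{proof}

\section{Main result}\label{sec:main}

Let $\pi$ be uniform on a conjugacy class $\cC_\lambda$ of $S_n$ with $m$ fixed points. Both theorems will follow from an estimate that is uniform over all classes.

\begin{theorem}\label{thm:unif}
For each $\theta\in\bR^2$, we have $\E\, e^{\ii\langle\theta,W(\pi)\rangle}=e^{-\frac12\Sigma_{\alpha_1}(\theta)}+\cO_\theta(n^{-1/6})$.
\end{theorem}

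\subsection{Notations and conventions}

We may assume that $n\ge4$. Let $L=\lceil n^{1/3}\rceil\ge2$, and divide $\{1,\dots,n\}$ into consecutive \emph{blocks} of length $L$, the last one possibly shorter. A position $k<n$ is \emph{inner} if $k$ and $k+1$ lie in the same block, and is a \emph{cut} otherwise. There are at most $n^{2/3}$ cuts, and no two are adjacent.

For a word $u$ of length $n$, put $\xi_k(u)=\one[u_k>u_{k+1}]-\frac{1-\alpha_1^2}{2}$ and
\[
\mI(u)=\sum_{k\text{ inner}}\xi_k(u)\Big(1,\frac kn\Big),\qquad
\mC(u)=\sum_{k\text{ cut}}\xi_k(u)\Big(1,\frac kn\Big).
\]
Then
\begin{equation}\label{eq:split}
n^{1/2}\,W(u)=\mI(u)+\mC(u)+\cO(1).
\end{equation}

The only property of $\pi$ that we use, besides its number of fixed points, is that its law is invariant under conjugation. This implies that the fixed points form a uniformly random $m$-subset. It also implies that $\Prob[\pi(i)=j]$ is the same for all $j\ne i$, so that
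\begin{equation}\label{eq:onevalue}
\Prob[\pi(i)=j]\le\frac1{n-1}\qquad(j\ne i).
\end{equation}

\subsection{Discarding the cuts}

\begin{lemma}\label{lem:cuts}
For both $u=\pi$ and $u=w$, we have $\|\mC(u)\|_2=\cO(n^{1/3})$.
\end{lemma}

\begin{proof}
Call a position \emph{marked} if it is a fixed point (for $u=\pi$) or holds a zero (for $u=w$). Let $\phi_k$ be the indicator that $k$ and $k+1$ are both marked, and let $\epsilon_k=(1-\phi_k)\operatorname{sgn}(u_k-u_{k+1})$. Two adjacent marked positions never form a descent, and any other adjacent letters are distinct. Therefore
\[
2\xi_k(u)=\epsilon_k-(\phi_k-\alpha_1^2).
\]
We claim that, for distinct cuts $k$ and $l$,
\begin{equation}\label{eq:cov}
\E[(\phi_k-\alpha_1^2)(\phi_l-\alpha_1^2)]=\cO(1/n),\qquad \E[\epsilon_k\epsilon_l]=\cO(1/n).
\end{equation}
The first bound holds because any $j\le4$ given positions are all marked with probability $\alpha_1^j+\cO(1/n)$.

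For the second, let $s$ be the transposition of $k$ and $k+1$. If $u=w$, exchanging the letters in these two positions preserves the law and reverses the sign of $\epsilon_k\epsilon_l$, so the mean is zero. If $u=\pi$, replace $\pi$ by $s\pi s$, which also preserves the law. Note that $s$ respects the order of every pair of values other than $\{k,k+1\}$. So $\epsilon_k$ is negated unless $\pi(k)=k+1$, and $\epsilon_l$ is unchanged unless $\pi(l)\in\{k,k+1\}$. By \eqref{eq:onevalue}, the exceptions have probability at most $3/(n-1)$. This proves \eqref{eq:cov}.

Let $K\le n^{2/3}$ be the number of cuts. By \eqref{eq:cov}, the sums of $\epsilon_k\,(1,k/n)$ and of $(\phi_k-\alpha_1^2)(1,k/n)$ over the cuts both have second moment $\cO(K+K^2/n)=\cO(n^{2/3})$.
\end{proof}

\subsection{Shuffling inside the blocks}

Call an inner position $k$ a \emph{tie} of $\pi$ if the values $\pi(k)$ and $\pi(k+1)$ lie in the same block, and $k$ and $k+1$ are not both fixed points. Let $T$ be the number of ties.

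\begin{lemma}\label{lem:ties}
We have $\E\, T=\cO(n^{1/3})$.
\end{lemma}

\begin{proof}
If $k$ is a tie, then for one of the two orderings $(i,j)$ of $\{k,k+1\}$, the value $\pi(i)$ differs from $i$ and lies in the block of $\pi(j)$. Condition on $\pi(j)=b$, which excludes $\pi(i)=b$. Conjugation by the permutations that fix $i$, $j$, and $b$ shows that all values outside $\{i,j,b\}$ are equally likely for $\pi(i)$. So each has conditional probability at most $1/(n-3)$. Using \eqref{eq:onevalue} for the remaining case $\pi(i)=j$, we find that $k$ is a tie with probability at most $2\big(\frac{L}{n-3}+\frac1{n-1}\big)$. Now sum over $k$.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:couple}
One can construct $\pi$ and $w$ on the same probability space so that $|\mI(\pi)-\mI(w)|\le\sqrt2\,T$.
\end{proposition}

\begin{proof}
Let $\sigma$ be uniform on $\cC_\lambda$, and let $\tau$ be an independent uniform element of the group of permutations that preserve every block. We take $\pi=\tau^{-1}\sigma\tau$, which is uniform on $\cC_\lambda$. Define words $x$ and $y$ by
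\[
x_k=\begin{cases}\sigma(k)&\text{if }\sigma(k)\ne k,\\ \min B-\frac12&\text{if $\sigma(k)=k$ and $k$ lies in the block $B$,}\end{cases}
\qquad\quad y_k=x_{\tau(k)}.
\]
Thus all fixed points of $\sigma$ in a block are replaced by one new letter, and then each block is shuffled.

We first compare $y$ with $\pi$. For every $k$, the integers $\lceil y_k\rceil$, $\sigma(\tau(k))$, and $\pi(k)$ lie in the same block. So if $\pi(k)$ and $\pi(k+1)$ lie in different blocks, then $k$ is a descent of both $y$ and $\pi$, or of neither. If $k$ is inner and $\pi$ fixes both $k$ and $k+1$, then $y_k=y_{k+1}$, and $k$ is a descent of neither. Hence the inner descents of $y$ and $\pi$ can differ only at ties, and
\[
|\mI(\pi)-\mI(y)|\le\sqrt2\,T.
\]

Next, we show that $\mI(y)$ and $\mI(w)$ have the same law. Write $u_B$ for the subword of $u$ on a block $B=\{b+1,\dots,b+\ell\}$. The inner descents of $u$ in $B$ number $d(u_B)-1$, and their sum is $\maj(u_B)+b\,(d(u_B)-1)$. So $\mI(u)$ is a function of the pairs $(d(u_B),\maj(u_B))$.

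Given $\sigma$, the subwords $y_B$ are independent uniform arrangements of multisets of types $(|B|,m_B)$, where $m_B$ counts the fixed points of $\sigma$ in $B$. Given the multiset of letters of $w$ in each block, the same is true of the subwords $w_B$, where $m_B$ now counts the zeros in $B$. By Corollary \ref{cor:chain}, the conditional law of $\mI$ is in both cases the same function of the vector $(m_B)_B$. This vector also has the same law in both cases, since it records how a uniformly random $m$-subset meets the blocks.

Thus $\mI(y)$ and $\mI(w)$ have the same law, and we may sample $w$ from its conditional law given $\mI(w)=\mI(y)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:unif}, \ref{thm:main1}, and \ref{thm:main2}]
Couple $\pi$ and $w$ as in Proposition \ref{prop:couple}. By \eqref{eq:split},
\begin{equation}\label{eq:compare}
n^{1/2}\,|W(\pi)-W(w)|\le\sqrt2\,T+|\mC(\pi)|+|\mC(w)|+\cO(1).
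\end{equation}
Lemmas \ref{lem:cuts} and \ref{lem:ties} then give $\E|W(\pi)-W(w)|=\cO(n^{-1/6})$. Together with Proposition \ref{prop:word}, this proves Theorem \ref{thm:unif}.

The uniform law on $A_n$ is a mixture of uniform laws on conjugacy classes with the same $m$. So the estimate of Theorem \ref{thm:unif} also holds for $A_n$, by averaging. Since $\Sigma_\alpha$ is continuous in $\alpha$, both Theorem \ref{thm:main1} and Theorem \ref{thm:main2} follow from L\'evy's continuity theorem.
\end{proof}

\section{Discussion of possible extensions}\label{sec:discussion}

Nothing in this section is needed for the theorems above.

\begin{enumerate}[label={\arabic*.},leftmargin=*,itemsep=0.5em]
\item Kim and Lee \cite{KL2} ask for a combinatorial explanation of the factor $1-\alpha^2$ in the means. It is the limiting probability that two adjacent positions are not both fixed. Two fixed positions never form a descent, while on the complementary event the switch in Lemma \ref{lem:cuts} pairs descents with ascents, outside an event of probability $\cO(1/n)$.

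\item Averaging Theorem \ref{thm:unif} over classes gives a more general statement. Let $\pi$ have any conjugation-invariant law, and define $W(\pi)$ using the random density $\alpha_1$ of its fixed points. If $\alpha_1\to\alpha$ in probability, then the conclusion of Theorem \ref{thm:main1} holds.

\item The main technical estimate of Kim and Lee \cite[Theorem 4.1]{KL2} is
\begin{equation}\label{eq:mgf}
\E\, e^{\langle\theta,W(\pi)\rangle}=e^{\frac12\Sigma_{\alpha_1}(\theta)}+\cO_\theta(n^{-1/6})
\end{equation}
for $\theta$ with negative coordinates. The coupling yields \eqref{eq:mgf} for every $\theta\in\bR^2$, with the help of two standard inequalities. Let $\rho$ be uniform on $S_n$, let $t$ be an independent uniform transposition, and for $F:S_n\to\bR$ put $\Delta=F(\rho)-F(t\rho)$. Then
\[
\Var\, F(\rho)\le\frac{n-1}{4}\,\E\,\Delta^2,\qquad
\E\, e^{F(\rho)-\E F(\rho)}\le e^{n\|\Delta\|_\infty^2/2}.
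\]
The first is the spectral gap of random transpositions \cite{DS}, and the second is Maurey's martingale bound \cite{Maurey}.

Write $\pi=\rho\pi_0\rho^{-1}$ with $\pi_0\in\cC_\lambda$ fixed. Replacing $\rho$ by $t\rho$ changes at most four entries of $\pi$, and changes any given entry with probability at most $4/n$. For $F=T$, the variable $\Delta$ is symmetric, $|\Delta|\le8$, and $\E\,\Delta_+\le8\,\E\, T/n$. Hence $\Var\, T\le32\,\E\, T$, and so $\|T\|_2=\cO(n^{1/3})$. Combining the couplings in \eqref{eq:indep} and \eqref{eq:compare} now gives $\|W(\pi)-Z\|_2=\cO(n^{-1/6})$. In particular, $\E\, W(\pi)=\cO(1)$.

For $F=2\langle\theta,W(\pi)\rangle$, we have $\Delta=\cO_\theta(n^{-1/2})$, so $\E\, e^{2\langle\theta,W(\pi)\rangle}=\cO_\theta(1)$. The Taylor expansion in Section \ref{sec:word} gives $\E\, e^{\langle\theta,Z\rangle}=e^{\frac12\Sigma_{\alpha_1}(\theta)}+\cO_\theta(n^{-1/2})$ for every $\theta$. Then \eqref{eq:mgf} follows from $|e^a-e^b|\le|a-b|(e^a+e^b)$ and the Cauchy--Schwarz inequality.

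\item The rate $n^{-1/6}$ comes from balancing the ties, which cost $L$, against the cuts, which cost $(n/L)^{1/2}$. Kim and Lee expect the true rate in \eqref{eq:mgf} to be $n^{-1/2}$, up to logarithmic factors. The present argument does not reach that rate.
\end{enumerate}

\end{document}
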